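\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}

\def\C{\mathbf C}
\def\Z{\mathbf Z}
\def\R{\mathbf R}
\def\PP{\mathbf P}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\cW{\mathcal W}
\def\cV{\mathcal V}
\def\cD{\mathcal D}
\def\fB{\mathfrak B}
\def\reg{\mathrm{reg}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}

\title{Stable homology of spaces of harmonic maps into complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the space of full isotropic harmonic maps of given order, degree and energy from a compact Riemann surface to $\PP^n$ has the integral homology of a space of continuous maps into a flag manifold, in a range that tends to infinity with the energy. For the sphere this extends Segal's theorem from holomorphic maps to all full harmonic maps.
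\end{abstract}

\maketitle

\section{Introduction and results}

This paper determines the low-degree homology of spaces of harmonic maps of large energy from a compact Riemann surface $\Sigma$ of genus $g$ to the complex projective space $\PP^n$. We do this by describing these spaces as families of complements of discriminants, and comparing them with spaces of continuous maps.

A map to $\PP^n$ is \emph{full} if its image lies in no hyperplane. A full holomorphic map $f$ has osculating bundles $f=E_1\subset E_2\subset\dots\subset E_{n+1}=\cO^{n+1}$. For $0\le r\le n$ the line
$$\varphi=E_{r+1}\cap E_r^{\perp}$$
defines a full harmonic map, which determines $f$ and $r$. The maps obtained in this way are the full \emph{isotropic} harmonic maps, and we call $r$ the \emph{order} of $\varphi$. Every harmonic map is isotropic if $g=0$, and so is every harmonic map of non-zero degree if $g=1$. For these facts see Eells and Wood \cite{EW}.

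Normalize the energy so that a holomorphic map of degree $d$ has energy $d$. If $\varphi$ has degree $d$ and energy $e$, then (\cite{EW})
$$\deg E_r=-a,\qquad \deg E_{r+1}=-a-d,\qquad\text{where } e=2a+d.$$

The maps of order $0$ and $n$ are holomorphic and antiholomorphic. Segal \cite{Se} proved that they approximate the space of all continuous maps in homology as the degree grows. His theorem has been extended to holomorphic maps into Grassmannians and flag manifolds (\cite{Ki}, \cite{BHMM}, \cite{Hu}).

Much less is known about the other critical points of the energy. Guest and Ohnita \cite{GO} reduced the count of components of the space of all harmonic maps $S^2\to\PP^n$ to the case $n=2$. For $n=2$, Crawford \cite{Cr} showed that the maps of given degree and energy form a connected complex manifold. Lemaire and Wood \cite{LW} showed that this manifold is smoothly embedded in the space of all maps, and noted that their methods do not extend easily to $n>2$. When the target is a round sphere, the fundamental group was computed in \cite{FGKO}. These results leave open whether Segal's theorem has an analogue for the orders $1\le r\le n-1$. We show that it does.

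Fix $1\le r\le n-1$ and integers $d$ and $e=2a+d$. Let $\cH=\cH^r_{d,e}$ be the space of full isotropic harmonic maps of order $r$, degree $d$ and energy $e$, with the $C^\infty$ topology. Let $\Fl_r$ be the manifold of flags $E\subset F\subset\C^{n+1}$ of dimensions $r$ and $r+1$. Let $\Map_{d,e}(\Sigma,\Fl_r)$ be the component of the space of continuous maps on which $\deg E=-a$ and $\deg F=-a-d$. The \emph{twistor lift} is the map
$$\tau:\cH\longrightarrow\Map_{d,e}(\Sigma,\Fl_r),\qquad \varphi\longmapsto(E_r,E_{r+1}).$$
The degrees of $\Hom(E,F/E)$ and of $\Hom(F/E,\cO^{n+1}/F)$ are
$$x=a-rd,\qquad y=a+(n+1-r)d.$$
By the Pl\"ucker formulas, $\cH$ is empty if either of them is very negative. Our main result applies as soon as both are large.

\begin{thm}\label{main}
For every $N$ there is a constant $x_0=x_0(\Sigma,n,N)$ such that, if $x,y\ge x_0$, then
$$\tau_*:H_j(\cH;\Z)\longrightarrow H_j(\Map_{d,e}(\Sigma,\Fl_r);\Z)$$
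is an isomorphism for all $j\le N$.
\end{thm}

When the degree is large too, the range is linear and we also obtain homotopy groups.

\begin{thm}\label{linear}
There is a constant $C=C(g,n)$ such that, if $\min(x,y,|d|)\ge C(N+1)$, then $\tau$ induces isomorphisms on integral homology in degrees $\le N$. It also induces isomorphisms on homotopy groups in degrees $\le N$ if $d>0$ and $r\le n-2$, or if $d<0$ and $r\ge2$.
\end{thm}

The order is locally constant on the space of full isotropic maps (Lemma \ref{lift}). Hence Theorem \ref{main} has the following consequence.

\begin{cor}
Fix $n\ge2$, $d$ and $N$. For all large $e\equiv d\pmod 2$, the space of all full harmonic maps $S^2\to\PP^n$ of degree $d$ and energy $e$ has exactly $n-1$ components. In degrees $\le N$ its integral homology is that of $\coprod_{r=1}^{n-1}\Map_{d,e}(S^2,\Fl_r)$. The same holds with a torus in place of $S^2$ if $d\ne0$.
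\end{cor}

For bounded $|d|$ we obtain no explicit value of $x_0$ and no statement on homotopy groups. We do not treat non-isotropic maps.

The proofs start from the equation $\partial E\subset F\otimes K$ satisfied by twistor lifts. It becomes linear once we fix the abstract bundles $E\subset F$ and the operator $E\to F\otimes K$. This combines Kirwan's use of moduli of bundles \cite{Ki} with an observation of \cite{Cr} and \cite{LW} for $n=2$, that prescribed ramification can be expressed by linear equations. For large $|d|$ the linear equation usually has many solutions, and Vassiliev's resolution of the discriminant applies. For small $|d|$ it may have too few. We then let the parameters of the cusps of $f$ vary, and prove a Lefschetz theorem for them.

Section \ref{tools} contains the topological tools. Section \ref{pc} introduces the linear equation and proves the dimension estimates. Theorem \ref{linear} is proved in Section \ref{large}. The Lefschetz theorem occupies Section \ref{cusps}, and Section \ref{small} completes the proof of Theorem \ref{main}.

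\subsection{Notations and conventions}
We put $m=n+1$. The canonical bundle of $\Sigma$ is $K$, and $t$ is a local coordinate centred at the point under discussion. Sheaves are taken in the analytic topology. The slope of a bundle is $\mu$, and $\mu_{\max},\mu_{\min}$ are its extreme Harder--Narasimhan slopes.

Homology has integer coefficients. A map is \emph{homologically $k$-connected} if its relative homology vanishes in degrees $\le k$. Dimensions are complex unless written $\dim_\R$. Unless stated otherwise, constants $C$ and the constants in $O(\cdot)$ depend only on $g$ and $n$.

We use two elementary facts.
\begin{enumerate}
\item[(P)] If $S$ is an irreducible variety, an irreducible subvariety of codimension $k$ in $S^\kappa$ dominates $S^J$ for some set $J$ of at least $\kappa-k$ indices. Indeed, take the indices $j$ for which the $j$-th coordinate is generic over the preceding ones.
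\item[(W)] The map sending a $k$-dimensional subspace of $H^0(L)$ to the divisor of its Wronskian, in $|L^k\otimes K^{k(k-1)/2}|$, is finite. Indeed, it is a linear projection without base points of the Pl\"ucker embedding (compare \cite{EH}).
\end{enumerate}

\section{Topological tools}\label{tools}

\subsection{Resolutions of discriminants}
We use Vassiliev's simplicial resolution (\cite{Va}; see also \cite[Section 2.1]{To}), truncated as in \cite{Mo}.

Let $P$ be a complex variety or a real affine space. Let $\mathcal Z\subset P\times\Sigma$ be a closed subset, algebraic or real analytic respectively, with fibres $\mathcal Z_q\subset\Sigma$. Its image $\Delta\subset P$ is the \emph{discriminant}. Fix $N\ge1$, and let $R$ be the space of pairs $(q,\nu)$, where $\nu$ is a probability measure supported on at most $N$ points of $\mathcal Z_q$. The projection $\rho:R\to\Delta$ is proper.

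The size of the support filters $R$ by closed subsets. The $k$-th stratum maps to the manifold $B_k$ of measures supported on exactly $k$ points, and $\dim_\R B_k=3k-1$.

\begin{lem}\label{res}
Suppose that the set of $(q,z_1,\dots,z_N)$ with distinct $z_i\in\mathcal Z_q$ has real dimension at most $s$. Then $H^i_c(\Delta)\to H^i_c(R)$ is an isomorphism for $i>s+N$.
\end{lem}

\begin{proof}
Let $S$ be the set of $q$ such that $\mathcal Z_q$ has at least $N$ points. It is subanalytic, so $\dim_\R\bar S\le s$. Over $\Delta\setminus\bar S$ the fibres of $\rho$ are simplices, so there $\rho$ induces an isomorphism on $H_c^*$.

For $k\le N$, the tuples $(q,z_1,\dots,z_k)$ with $q\in\bar S$ and distinct $z_i\in\mathcal Z_q$ form a set of real dimension at most $s$. Indeed, if $q\in S$ the tuple can be extended to $N$ points, and otherwise $\mathcal Z_q$ is finite. Hence $H_c^i(\bar S)$ and $H_c^i(\rho^{-1}\bar S)$ vanish for $i\ge s+N$. The lemma follows from the two long exact sequences.
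\end{proof}

Let $\mathbf F$ be a smooth complex bundle of rank $r+1$ on $\Sigma$. Let $\Gamma$ be the Banach space of continuous bundle maps $\mathbf F\to\Sigma\times\C^m$. For a family $W$ of such maps, $W^\circ$ denotes those which are injective on every fibre.

We call a finite-dimensional real affine subspace of $\Gamma$ \emph{$N$-ample} if evaluation at any $N$ distinct points is surjective on it, and its elements are real analytic for some real analytic structure on $\mathbf F$. For a single space of sections, the next statement is a case of the h-principles of \cite{Va} and \cite{Au}.

\begin{prop}\label{hp}
Let $W\to B$ be a complex vector bundle with a continuous map $W\to\Gamma$ which embeds each fibre linearly as an $N$-ample subspace. Then $W^\circ\to B\times\Gamma^\circ$ is homologically $(N-2)$-connected.
\end{prop}

\begin{proof}
First let $\pi:W\to U$ be a continuous family of $N$-ample affine subspaces of real dimension $w$ over an open box $U\subset\R^l$. We claim that the inclusion of a fibre in $W^\circ$ is an isomorphism on $H_j$ for $j\le N-2$.

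Let $\mathcal Z_\sigma$ be the set of points where $\sigma$ is not injective, and form $\Delta$ and $R$ over $U$. Let $T_k$ be the space of measures in $B_k$ with a non-injective linear map at each point of the support. The $k$-th stratum of $R$ is an affine bundle over $U\times T_k$. So its compactly supported direct images on $U$ are constant sheaves, and the same follows for $R$.

Non-injective linear maps have real codimension $2(n-r+1)\ge4$. Thus Lemma \ref{res} applies to each fibre with $s=w-2N$. It follows that $R^i\pi_!\Z_\Delta$ is constant for $i>w-N$, and hence that $R^i\pi_!\Z_{W^\circ}$ is constant for $i\ge w-N+2$. The Leray spectral sequence now identifies $H_c^{l+w-j}(W^\circ)$ with $H_c^{w-j}$ of a fibre, for $j\le N-2$. Poincar\'e duality gives the claim.

Next let $W_0$ be a single $N$-ample linear subspace. By the Stone--Weierstrass theorem there are $N$-ample subspaces $W_0\subset W_1\subset\cdots$ with dense union. Piecewise linear approximation gives $H_*(\Gamma^\circ)=\varinjlim H_*(W_i^\circ)$. By the claim, applied to $W_i\to W_i/W_0$, the map $W_0^\circ\to\Gamma^\circ$ is an isomorphism on $H_j$ for $j\le N-2$.

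These two steps prove the proposition when $B$ is a box. By Mayer--Vietoris it holds for open subsets of $\R^l$. For arbitrary $B$, a relative homology class is carried by a finite polyhedral pair. The map from this polyhedron to $B$ extends to an open neighbourhood in some $\R^l$, and the class vanishes already in the pull-back to that neighbourhood.
\end{proof}

\subsection{Zero loci}

\begin{lem}\label{depth}
Let $X$ be a variety which is locally defined by at most $k-v$ equations in $\C^k$, for some $k$. Let $A\subset X$ be a closed subvariety with $\dim A<v-N$. Then $X\setminus A\to X$ is $N$-connected.
\end{lem}

\begin{proof}
Choose a Whitney stratification and remove the strata of $A$ in order of increasing dimension. By Hamm's theorem \cite{Ha}, a germ defined by $l$ equations in $\C^k$ has a $(k-l-2)$-connected link. A normal slice to a stratum of dimension $i$ is defined by $k-v+i$ equations. So removing this stratum is $(v-i-1)$-connected.
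\end{proof}

Let $\Phi$ be a section of a complex vector bundle of rank $h$ on a locally compact space $P$, with zero set $X$. The Thom class defines a morphism $\Z_X\to\Z_P[2h]$, which is compatible with pull-back. Let $C(P)$ be the cone of the Gysin map $R\Gamma_c(X)\to R\Gamma_c(P)[2h]$, and put
$$\|P\|=\sup\{i: H^iC(P)\ne0\}.$$
We use this only for spaces with finite stratifications by semialgebraic sets. The following properties come from the long exact sequence, the Leray spectral sequence and Poincar\'e duality.
\begin{enumerate}
\item[(a)] If $A\subset P$ is closed, then $\|P\|\le\max(\|A\|,\|P\setminus A\|)$ and $\|P\setminus A\|\le\max(\|P\|,\|A\|+1)$.
\item[(b)] For a map $P\to T$ with fibres $P_q$, we have $\|P\|\le\dim_\R T+\max_q\|P_q\|$.
\item[(c)] $\|P\|\le\max(\dim_\R X,\ \dim_\R P-2h)$.
\item[(d)] Let $P$ be a smooth variety of dimension $v+h$, and let $\Phi$ be algebraic. Let $X^\reg\subset X$ be the locus where $\Phi$ is transverse to zero. If $\dim(X\setminus X^\reg)\le v-N$, then $H^{2v-j}C(P)\cong H_j(P,X^\reg)$ for $j<N$.
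\end{enumerate}

\section{Harmonic maps and partial connections}\label{pc}

\subsection{Partial connections}

\begin{Def}
A \emph{partial connection} is a triple $\beta=(E,F,\nabla)$. Here $F$ is a holomorphic bundle of rank $r+1$ and degree $-a-d$, and $E\subset F$ is a subbundle of rank $r$ and degree $-a$. The map $\nabla:E\to F\otimes K$ is $\C$-linear and satisfies $\nabla(hs)=h\nabla s+s\otimes\partial h$. We call $\beta$ \emph{non-degenerate} if no non-zero subbundle $E'\subset E$ satisfies $\nabla E'\subset E'\otimes K$.
\end{Def}

Such an $E'$ would have degree $0$, so $\mu_{\max}(E)<0$ implies non-degeneracy. Let $\fB$ be the algebraic stack of non-degenerate partial connections.

For $\beta\in\fB$ put $E_{r+1}=F$ and $E_r=E$. For $j=r,\dots,1$, let $E_{j-1}$ be the kernel of the $\cO$-linear map $E_j\to(E_{j+1}/E_j)\otimes K$ induced by $\nabla$. This map is non-zero by non-degeneracy, so $E_j$ has rank $j$. Let $R_j$ be its divisor of zeros. Put $L=E_1^*$, and define the \emph{weight} of a point by
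$$w(p)=\sum_{j=1}^r j\,m_j,\qquad m_j=\operatorname{mult}_pR_j.$$
We have $\deg R_j=\deg(E_{j+1}/E_j)-\deg(E_j/E_{j-1})+2g-2$. Summing gives
\begin{equation}\label{pl}
\sum_p w(p)=x+O(1),\qquad \deg L=d+\sum_{j=1}^r\deg R_j+O(1).
\end{equation}

Let $\cD_s$ be the bundle of differential operators $L\to\cO$ of order at most $s$. A local frame $P_1$ of $E_1$ is an operator of order $0$. The rule $\partial^iP_1\mapsto\nabla^iP_1$ embeds $\cD_r$ in $F$ with finite colength. So $F$ is a lattice of meromorphic differential operators, $E_j$ consists of its elements of order less than $j$, and $\nabla$ is composition with $\partial$. In particular $L$ and this lattice determine $\beta$, and the automorphisms of $\beta$ are the scalars.

Near $p$ the bundle $E_j$ has a basis $P_1,\dots,P_j$ of the form
\begin{equation}\label{basis}
P_{j+1}=t^{-m_j}\Big(\partial P_j+\sum_{i\le j}h_{ij}P_i\Big),\qquad h_{ij}\in\C[t],\quad \deg h_{ij}<m_j.
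\end{equation}
Hence the lattice at $p$ depends on at most $w(p)$ parameters, and $F/\cD_r$ has length at most $rw(p)$ there.

We stratify $\fB$ by the successive degrees of $E_{r-1},\dots,E_1$, and then by the multiplicities of the divisors $R_j$ at their points. There are finitely many strata. They are locally closed, and by semicontinuity they can be ordered so that the initial unions are closed. A stratum has dimension at most
\begin{equation}\label{strata}
g+\sum_{w(p)>0}(1+w(p))=2x-\sum_{w(p)>0}(w(p)-1)+O(1).
\end{equation}

We call a point of weight $1$ a \emph{cusp}. There, in a frame of $L$, the basis \eqref{basis} consists of $1$ and the operators $\partial^i\,t^{-1}(\partial-c)$ for $0\le i<r$. The number $c\in\C$ can be changed freely, without changing the lattice elsewhere. The pairs $(p,c)$ form an affine line bundle $S_L$ over $\Sigma$.

A \emph{solution} of $\beta$ is a local section $u$ of $F^*$ such that $\partial(u(s))=u(\nabla s)$ for all $s\in E$. The solutions form the kernel $\cW$ of a first order operator $F^*\to E^*\otimes K$.

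\begin{lem}\label{sol}
The operator $F^*\to E^*\otimes K$ is surjective, and every vector of the fibre $F_p^*$ is the value of a local solution. Restriction to $E_1$ embeds $\cW$ in $L$, and the image has the following properties.
\begin{enumerate}
\item It equals $L$ at points of weight $0$.
\item At a cusp it is defined by the condition $u'(p)=cu(p)$.
\item A germ of $L$ vanishing to order $rw(p)+r+1$ at $p$ is a solution whose value in $F^*_p$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Split $F=E\oplus\cO$ locally and take $u$ constant on the second summand. What remains is a regular system of ordinary differential equations for $u|_E$. This gives the first two assertions.

A section $u$ of $L$ extends to exactly one meromorphic solution, namely $P\mapsto Pu$. The other assertions therefore follow from \eqref{basis} and the inclusion $t^{rw(p)}F\subset\cD_r$.
\end{proof}

\subsection{The twistor lift}
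Call a holomorphic map $(E,F):\Sigma\to\Fl_r$ \emph{horizontal} if $\partial E\subset F\otimes K$. Call it \emph{full} if $E$ contains no non-zero constant vector and $F$ lies in no constant hyperplane. The lift of a full isotropic map has both properties.

Conversely, for a full horizontal map the partial connection $(E,F,\partial)$ is non-degenerate. The construction above then exhibits $E$ and $F$ as osculating bundles of the full holomorphic curve $E_1$.

\begin{lem}\label{lift}
The map $\tau$ is a homeomorphism from $\cH$ onto the variety of full horizontal maps of the given degrees. The order is locally constant on the space of full isotropic harmonic maps.
\end{lem}

\begin{proof}
The map $\tau$ is a bijection, with continuous inverse $(E,F)\mapsto F\cap E^\perp$. Let $\varphi_k$ be maps of order $r$ converging to a full map $\varphi$. The differential of $(E,F)\mapsto F\cap E^\perp$ is injective on horizontal vectors, so the lifts of the $\varphi_k$ have bounded derivatives. Every subsequence of the lifts therefore has a subsequence converging to a horizontal holomorphic map. The limit lies over $\varphi$, so it is full. Hence $\varphi$ has order $r$ and the limit is its lift.
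\end{proof}

Thus $\cH$ parametrizes pairs $(\beta,\sigma)$, where $\sigma\in H^0(\cW)^m$ has linearly independent components and embeds $F$ as a subbundle of $\cO^m$.

Taking annihilators gives an isomorphism $\Fl_r\cong\Fl_{n-r}$ which preserves full horizontal maps. It changes the sign of $d$ and interchanges $x$ and $y$. \emph{From now on we assume $d\ge0$}, so that $x\le y$. Put
$$v=x+y+(n+2r(n-r))(1-g)=2x+md+O(1).$$

\begin{lem}\label{dimH}
The variety $\cH$ satisfies the hypothesis of Lemma \ref{depth} for this $v$, and $\dim\cH\le v+O(1)$. If $M\ge0$ and a constructible subset of $\fB$ has dimension at most $2x-M$, then its preimage in $\cH$ has dimension at most $v-M/(m+1)+O(1)$.
\end{lem}

\begin{proof}
Near a map $\psi$, the space of holomorphic maps to $\Fl_r$ is defined by $h^1(\psi^*T)$ equations in a manifold of dimension $h^0(\psi^*T)$ (\cite[II.1.7]{Ko}). Put $Q=\cO^m/F$. Since $H^0(E)=0$, we have $H^1(E^*\otimes Q\otimes K)=\Hom(Q,E)^*=0$. So horizontality is the vanishing of a section of a vector bundle of rank $\chi(E^*\otimes Q\otimes K)$. By Riemann--Roch, $\chi(\psi^*T)-\chi(E^*\otimes Q\otimes K)=v$.

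For a full holomorphic curve, the divisors $R_j$ are defined for all $j\le n$. Besides \eqref{pl}, summation gives $\sum_{j>r}(m-j)\deg R_j=y+O(1)$. So the Wronskian divisor $\sum(m-j)R_j$ has at most $x+y+O(1)$ distinct points. It determines $L$ up to finitely many choices. By (W) it then determines the curve up to finitely many choices and projective equivalence. Hence $\dim\cH\le v+O(1)$.

Let $T$ be an irreducible subvariety of the preimage, of dimension $v-s$, on which $h^0(\cW)=k$ is constant. We have just seen that $s\ge-O(1)$. If $k>m$, we can append a further independent solution to $\sigma$. This gives a family of dimension $v-s+k$ of full horizontal maps with $n+1$ in place of $n$. For these the bound just proved is $v+d+O(1)$. So in all cases $k\le d+s+O(1)$.

The fibres of $T\to\fB$ have dimension at most $mk$. Therefore
$$v-s\le 2x-M+m(d+s)+O(1),$$
that is, $M\le(m+1)s+O(1)$.
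\end{proof}

\subsection{General cusps}
Fix a line bundle $L$. Let $\gamma=(p_j,c_j)\in S_L^\kappa$, with distinct points $p_j$. Let $F_s^\gamma\supset\cD_s$ be the lattice generated at each $p_j$ by $1$ and the operators $\partial^i\,t^{-1}(\partial-c_j)$ with $0\le i<s$, and equal to $\cD_s$ elsewhere. The quotient $F_s^\gamma/\cD_s$ has length $s$ at each $p_j$.

\begin{lem}\label{balanced}
Let $s\le r$ and $\kappa\ge C$. For general $\gamma$, consecutive Harder--Narasimhan slopes of $F_s^\gamma$ differ by at most $s$.
\end{lem}

\begin{proof}
Suppose not. Then for general $\gamma$ there is a term $A_\gamma$ of the filtration, of fixed rank $k\le s$, with $\mu_{\min}(A_\gamma)>\mu_{\max}(F_s^\gamma/A_\gamma)+s$.

Let $\gamma$ and $\gamma'$ be general and differ only in the $j$-th entry. Then $F_s^\gamma(-sp_j)\subset F_s^{\gamma'}$. Comparing slopes shows that $A_\gamma(-sp_j)\to F_s^{\gamma'}/A_{\gamma'}$ is zero. Changing one entry at a time, we find that the generic fibre of $A_\gamma$ does not depend on the general point $\gamma$. So $A_\gamma$ is the saturation of a fixed subbundle $A\subset\cD_s$.

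We claim that $A_\gamma/A$ has length at most $k-1$ at a general cusp $(p,c)$. Let $Q_1,\dots,Q_k$ be a local basis of $A$, and let $u_1,\dots,u_k$ satisfy $u'(p)=cu(p)$. Operators in $F_s^\gamma$ send each $u_l$ to a holomorphic function. So the length is at most the order of $\det(Q_iu_l)$ at $p$.

If $\cD_1\not\subset A$, then $\partial-c$ does not lie in the fibre $A_p$. The functionals $u\mapsto Q_iu(p)$ then stay independent on the hyperplane $u'(p)=cu(p)$, and the determinant can be made non-zero at $p$.

Otherwise let $q$ be maximal with $\cD_q\subset A$, so that $1\le q\le k-1$. Near the general point $p$, the bundle $A$ has a basis consisting of $1,\partial,\dots,\partial^q$ and of monic operators of distinct orders $o_i\ge q+2$. Rescale the frame of $L$ so that $c=0$. Take for the $u_l$ the functions $1,t^2,\dots,t^{q+1}$ and the $t^{o_i}$. A monic operator of order $o$ sends $t^l$ to
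$$t^{l-o}\big(l(l-1)\cdots(l-o+1)+O(t)\big).$$
The matrix of these leading coefficients is block triangular. One diagonal block is of Vandermonde type, and the other is triangular with non-zero diagonal. So the determinant has order exactly $q$, which proves the claim.

The graded pieces of $\cD_s$ are $L^{-1}\otimes K^{-i}$, so $\mu(A)\le\mu(\cD_s)+O(1)$. By the claim,
$$\mu(A_\gamma)-\mu(F_s^\gamma)\le O(1)+\kappa\Big(\frac{k-1}k-\frac s{s+1}\Big).$$
This is negative for large $\kappa$, a contradiction.
\end{proof}

\begin{lem}\label{vanish}
Suppose $\deg L-\kappa\ge2M+2g$, and let $\gamma$ be general. Then for every effective divisor $D$ of degree at most $M$, the sheaf of sections of $L(-D)$ satisfying $u'(p_j)=c_ju(p_j)$ at all $p_j\notin D$ has $H^1=0$.
\end{lem}

\begin{proof}
Fix the points $p_j$. Since $H^1(L(-D))=0$, the assertion can fail only if the conditions are linearly dependent on $H^0(L(-D))$.

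Consider a relation involving exactly the indices in $I$. By Serre duality it is a section $\xi$ of $K\otimes L^{-1}(D+2\sum_{j\in I}p_j)$ whose polar part at each $p_j$, $j\in I$, is a non-zero multiple of $(t^{-2}-c_jt^{-1})\,dt$. So $(D,[\xi])$ determines $(c_j)_{j\in I}$. These pairs form a family of dimension at most
$$2M+2g-2-\deg L+2|I|<|I|.$$
Hence general $c_j$ admit no relation.
\end{proof}

\begin{prop}\label{good}
There is a constant $C_0$ with the following property. If $M\ge0$ and $x\ge C_0(M+1)$, then there is an open substack $\fB_M\subset\fB$, with complement of dimension less than $2x-M$, on which the following hold.
\begin{enumerate}
\item We have $\mu_{\max}(E)<\mu_{\min}(F)$, and $H^1(F^*(-D))=0$ for all effective $D$ of degree at most $M$.
\item If $d\ge C_0(M+1)$, then $H^1(\cW)=0$ and $H^0(\cW)\to\bigoplus_{p\in D_0}F_p^*$ is surjective for every set $D_0$ of at most $M$ points.
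\end{enumerate}
\end{prop}

\begin{proof}
The locus where (1) or (2) fails is constructible, and we take $\fB_M$ to be the complement of its closure. So it is enough to show that an irreducible subvariety $P$ of a stratum, of dimension at least $2x-M$, contains a point satisfying (1) and (2).

By \eqref{strata}, the points which are not cusps have total weight $O(M+1)$. They and $L$ account for only $O(M+1)$ parameters. Pass to a general fibre of the map $\beta\mapsto L$ on $P$, and order the cusps. By (P), a general member of this fibre has $\kappa=x-O(M+1)$ cusps which form a general point $\gamma\in S_L^\kappa$. All its remaining points together have weight $O(M+1)$.

Thus $E$ and $F$ contain $F^\gamma_{r-1}$ and $F_r^\gamma$ with colength $O(M+1)$. By Lemma \ref{balanced}, both satisfy $\mu_{\max}-\mu_{\min}=O(M+1)$. Since
$$\mu(F)-\mu(E)=\frac x{r(r+1)},\qquad \mu(F^*)\ge\frac x{r+1},$$
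we obtain (1).

For (2), let $D=\sum(rw(p)+r+1)p$. Here $p$ runs over $D_0$ and over the points of positive weight that do not belong to $\gamma$. Then $\deg D=O(M+1)$, while $\deg L-\kappa\ge d-O(1)$ by \eqref{pl}. So Lemma \ref{vanish} applies to $D$.

By Lemma \ref{sol}, the sheaf of Lemma \ref{vanish} is contained with finite colength in the sheaf of solutions vanishing on $D_0$. The latter sheaf therefore has $H^1=0$. Since local solutions take arbitrary values, (2) follows.
\end{proof}

\section{Maps of large degree}\label{large}

For $\beta\in\fB_M$, let $W_\beta$ be either $H^0(F^*)$ or, when $d\ge C_0(M+1)$, the space $H^0(\cW)$. By Proposition \ref{good} and Lemma \ref{sol}, each choice gives a vector bundle on $\fB_M$. Let $Y(W)$ be the smooth variety of pairs $(\beta,\sigma)$, where $\sigma\in W_\beta^m$ has linearly independent components and is injective on every fibre of $F$.

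\begin{prop}\label{gauge}
Let $M\ge N+C$ and $x\ge C(M+1)$. Then the map
$$Y(W)\longrightarrow\Map_{d,e}(\Sigma,\Fl_r),\qquad(\beta,\sigma)\longmapsto(\sigma E,\sigma F),$$
is homologically $N$-connected. If $r\le n-2$, it is $N$-connected.
\end{prop}

\begin{proof}
Linearly dependent tuples have codimension at least $M-n$ in $W_\beta^m$, so we may drop the condition of independence.

We use the gauge-theoretic description of bundles \cite{AB}. Fix smooth bundles $\mathbf E\subset\mathbf F$ of the given ranks and degrees, and let $\mathcal G$ be the automorphism group of this flag. Let $\mathcal A$ be the affine space of holomorphic structures on $\mathbf F$ which preserve $\mathbf E$. Let $\mathcal A'\subset\mathcal A$ be the open set where $\mu_{\max}(E)<\mu_{\min}(F)$.

On $\mathcal A'$ we have $H^1(\Hom(E,F)\otimes K)=\Hom(F,E)^*=0$. So the partial connections form an affine bundle $\mathcal C'\to\mathcal A'$, of rank $x+O(1)$. They are all non-degenerate, because $\mu_{\max}(E)<\mu(F)<0$. The stack $\mathfrak F$ of flags $E\subset F$ is smooth of dimension $x+O(1)$. Hence $\mathcal C'$ corresponds to a smooth open substack $\fB'\supset\fB_M$ of dimension $2x+O(1)$. Let $\mathcal C_M\subset\mathcal C'$ be the preimage of $\fB_M$. We first show that $\mathcal C_M$ is $(N+1)$-connected.

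Consider the locus in $\mathfrak F$ where $\mu_{\max}(E)\ge\mu_{\min}(F)$. On it, one of $\mu_{\max}(E)-\mu(E)$ and $\mu(F)-\mu_{\min}(F)$ is at least $x/(2r(r+1))$. The map $(E,F)\mapsto E$ is smooth. Where the first difference is smaller than this bound, we have $H^1(E^*\otimes F/E)=0$, so the map $(E,F)\mapsto F$ is smooth too. A Harder--Narasimhan stratum with ranks $r_i$ and slopes $\mu_i$ has codimension $\sum_{i<j}r_ir_j(\mu_i-\mu_j+g-1)$ (\cite[Section 7]{AB}). So the locus has codimension at least $x/(2r(r+1))-O(1)$.

Now take a sphere in $\mathcal C_M$ of dimension at most $N+1$. After a small deformation, its projection lies in a finite-dimensional complex affine subspace of $\mathcal A$. Enlarge this subspace until the Kodaira--Spencer map is surjective on a convex neighbourhood $U$ of the projection. Then $U\to\mathfrak F$ is smooth.

The part of $\mathcal C_M$ over $U$ is obtained by removing a closed analytic subset of $U$, passing to an affine bundle, and removing another closed analytic subset. Both subsets have codimension greater than $N+1$, by the last paragraph and Proposition \ref{good}. So this part is $(N+1)$-connected, and the sphere is null-homotopic.

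Let $\hat Y$ be the space of pairs $(\beta,\sigma)$ with $\beta\in\mathcal C_M$ and $\sigma\in(W_\beta^m)^\circ$. The spaces $W_\beta^m$ are $M$-ample. By Proposition \ref{hp}, the map $\hat Y\to\Gamma^\circ$ is homologically $N$-connected.

Suppose $r\le n-2$. Then $\Gamma^\circ$ is simply connected, being the space of sections of a bundle of $4$-connected Stiefel manifolds. A loop in $\hat Y$ can be deformed to lie over some $U$ as above. There $\hat Y$ is the complement of an analytic subset of codimension at least $n-r\ge2$ in a vector bundle over a simply connected manifold. So $\hat Y$ is simply connected too, and $\hat Y\to\Gamma^\circ$ is $N$-connected.

Finally, we may replace continuous maps by smooth ones. The smooth injections form a principal $\mathcal G$-bundle over the space of smooth maps to $\Fl_r$ of the given degrees, and its pull-back to $Y(W)$ is $\hat Y$. The proposition follows by comparing the two associated fibrations over $B\mathcal G$.
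\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Take for $M$ a large constant multiple of $N+1$, and $W_\beta=H^0(\cW)$. Then $Y(W)$ is the part of $\cH$ over $\fB_M$. By Lemmas \ref{dimH} and \ref{depth}, its inclusion in $\cH$ is $(N+1)$-connected. Now apply Proposition \ref{gauge} with $N+1$ in place of $N$.
\end{proof}

\section{Linear series with many cusps}\label{cusps}

In this section the positions $p_j$ of the cusps are fixed and the parameters $c_j$ vary in $\PP^1$. For $c_j=\infty$ the condition $u'(p_j)=c_ju(p_j)$ is read as $u(p_j)=0$. All constants may now depend on $\Sigma$.

\subsection{A dominance lemma}
Let $L_0$ be a line bundle and $D$ an effective divisor with
$$H^0(L_0(-D))=H^1(L_0(D))=0.$$
Let $p=(p_1,\dots,p_\kappa)$ be distinct points outside $D$. Let $\cV_c\subset L_0(\sum p_j)$ be the subsheaf defined by the cusp conditions.

The set of $c\in(\PP^1)^\kappa$ with $H^0(\cV_c(-D))=H^1(\cV_c(D))=0$ is open. It contains $(\infty,\dots,\infty)$, where $\cV_c=L_0$. On this set the exact sequence
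$$0\to H^0(\cV_c(D))\to L_0(D)/L_0(-D)\to H^1(\cV_c(-D))\to0$$
defines a morphism $\Psi_p$ to a Grassmannian $G$ of subspaces of the middle term. The Grassmannian does not depend on $p$.

The proof of the next lemma lets cusps collide. Such collisions were studied by Wilson \cite{Wi}; we need only one explicit case.

\begin{lem}\label{dom}
For every $M$ there are an integer $k$ and a dense Zariski open set $\mathcal U\subset\Sigma^k$ with the following property. If $|\deg L_0|\le M$, $\deg D\le M$ and $p$ contains a $k$-tuple from $\mathcal U$, then $\Psi_p$ is dominant.
\end{lem}

\begin{proof}
First fix $L_0$ and $D$. The closure $O_p$ of the image of $\Psi_p$ is irreducible. If $p\subset p'$ then $O_p\subset O_{p'}$, since the extra parameters can be set to $\infty$. Choose $p$ such that $O=O_p$ has maximal dimension. Then $O_{p'}\subset O_{p\cup p'}=O$ for every $p'$. We show that $O=G$.

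Choose $c$ such that $\Psi_p(c)$ is a smooth point of $O$, and a point $q$ outside $p$ and $D$. Let $i\ge0$, $j\ge1$ and $l=i+j$. We add $l$ cusps near $q$, at the points where $t^l=\eta^l$. Write local sections as $u=b(t)/(t^l-\eta^l)$ with $b=\sum b_st^s$. At the new points impose
$$tb'=\lambda b,\qquad \lambda=i+l\eta^l/\varepsilon.$$
These conditions are equivalent to
$$\sum_{\nu\ge0}(s+\nu l-\lambda)\,\eta^{\nu l}\,b_{s+\nu l}=0\qquad(0\le s<l).$$
Divide the equation with $s=i$ by $\eta^l$, and let $\eta\to0$. The limiting conditions are $b_s=0$ for $s<l$, $s\ne i$, and $b_i=\varepsilon b_{i+l}$. They say that the polar part of $u$ at $q$ is $\varepsilon u_it^{-j}$, where $u_i$ is the coefficient of $t^i$ in $u$.

For $\varepsilon=0$ these conditions define $\cV_c$. The two vanishing conditions are open, so they hold for small $\varepsilon$, and then for small $\eta$. We obtain a curve in $O$ through $\Psi_p(c)$, parametrized by $\varepsilon$. Up to sign, its tangent vector in
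$$TG=\Hom\big(H^0(\cV_c(D)),H^1(\cV_c(-D))\big)$$
is $u\mapsto u_i\,[t^{-j}]$. The functionals $u\mapsto u_i$ span the dual of $H^0(\cV_c(D))$. The classes $[t^{-j}]$ span $H^1(\cV_c(-D))$, because $H^1(\cV_c(-D+jq))=0$ for large $j$. Hence $O=G$.

The pairs $(L_0,D)$ in the statement form a variety $\mathcal P$ of finite type. Dominance of $\Psi_p$ is an open condition on $(L_0,D,p)$, and it persists when $p$ is enlarged. By quasi-compactness there is one $k_1$ such that, for each $(L_0,D)$, a general $k_1$-tuple gives a dominant map.

Let $k=k_1(\dim\mathcal P+1)$ and divide a $k$-tuple into blocks of size $k_1$. For fixed $(L_0,D)$, the $k$-tuples which do not give a dominant map have codimension greater than $\dim\mathcal P$. So their union over $\mathcal P$ is not dense in $\Sigma^k$, and we let $\mathcal U$ be the complement of its closure.
\end{proof}

\subsection{The Lefschetz theorem}
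Fix $M$. In this subsection the constants in $O(1)$ may depend on $M$. Consider the following data:
\begin{itemize}
\item distinct points $p_1,\dots,p_\kappa$, and a line bundle $L$ with $|\deg L-\kappa|\le M$;
\item an effective divisor $D_0$ of degree at most $M$, disjoint from the $p_j$;
\item a sheaf of vector spaces $\cW_0$ with $L(-D_0)\subset\cW_0\subset L$.
\end{itemize}
Let $\cW_c\subset\cW_0$ be defined by the cusp conditions, and put $\chi=\chi(\cW_c)=O(1)$. Define the schemes
\begin{align*}
V&=\{(c,\sigma):c\in\C^\kappa,\ \sigma\in H^0(\cW_c)^m\text{ linearly independent}\},\\
\bar Z&=\{(c,U):c\in(\PP^1)^\kappa,\ U\subset H^0(\cW_c),\ \dim U=m\}.
\end{align*}
Then $V$ is the frame bundle of $U$ over the open part $Z\subset\bar Z$ where $c$ is finite. Let $V^\reg$ be the locus where $V$ is smooth of the expected dimension $\kappa+m\chi$. Let $\bar Z_I\subset\bar Z$ be the subscheme where $c_j=\infty$ for all $j\in I$.

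\begin{lem}\label{dimZ}
We have $\dim\bar Z_I\le\kappa-|I|+O(1)$. The part of $\bar Z$ over a constructible subset of codimension $l$ in $(\PP^1)^\kappa$ has dimension at most $\kappa-l/(m+1)+O(1)$.
\end{lem}

\begin{proof}
The Wronskian of $U$ has degree $m\kappa+O(1)$. It vanishes to order at least $m-1$ at every $p_j$, and to order at least $m$ if $c_j=\infty$. The space $U$ determines $c_j$ unless all its sections vanish doubly at $p_j$, and in that case the order is at least $2m$. The first assertion now follows from (W). The same argument works with $m+1$ in place of $m$.

Let $T\subset\bar Z$ be irreducible of dimension $\kappa-s$, with $h^0(\cW_c)=k$ constant on it. If $k>m$, the triples $(c,U,U')$ with $(c,U)\in T$, $U\subset U'\subset H^0(\cW_c)$ and $\dim U'=m+1$ form a variety of dimension $\kappa-s+k-m-1$. Forgetting $U$ lowers the dimension by at most $m$. So in all cases $k\le s+O(1)$. If $T$ lies over a subset of codimension $l$, then $\kappa-s\le\kappa-l+mk$. This gives the second assertion.
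\end{proof}

\begin{prop}\label{acyclic}
Given $M$ and $N$, for all large $\kappa$ there is a closed subset of codimension at least $N$ in $\Sigma^\kappa$ with the following property. If $p$ lies outside it, then for all $L$ and $\cW_0$ as above
$$\dim(V\setminus V^\reg)\le\kappa-N,$$
and $V^\reg$ has the homology of a point in degrees $\le N$.
\end{prop}

\begin{proof}
Choose an effective divisor $D_1$ of very large degree, disjoint from $p$. The sections of $L(D_1)$ satisfying the cusp conditions form a vector bundle $W'$ of some rank $w$ over $(\PP^1)^\kappa$. Let $Q=L(D_1)/\cW_0$, a vector space of dimension $w-\chi$, and let $\lambda:H^0(L(D_1))\to Q$ be the projection.

Let $\bar T$ be the Grassmann bundle of $m$-planes in $W'$. Then $\bar Z\subset\bar T$ is the zero scheme of the section $\lambda|_U$ of $\Hom(U,Q)$. Define $T$ and $\bar T_I$ in the same way as $Z$ and $\bar Z_I$. Fix $N_1$ large in terms of $M$ and $N$.

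\emph{Step 1: transversality.} Let $|I|<N_1$. We arrange that $\bar Z_I$ is smooth of the expected dimension outside a set of dimension less than $\kappa-3N_1$.

Let $Z'\subset\bar Z_I$ be irreducible of dimension at least $\kappa-3N_1$. By Lemma \ref{dimZ} and (P), it dominates $(\PP^1)^J$, where $J$ omits at most $l$ indices and $l$ depends only on $M$ and $N_1$. Put $L_0=L(-\sum_{j\in J}p_j)$. Choose $D\ge D_0+2\sum_{j\notin J}p_j$, disjoint from $p_J$, with $H^0(L_0(-D))=H^1(L_0(D))=0$. The degrees of $L_0$ and $D$ can be bounded in terms of $M$ and $l$. Take $k$ and $\mathcal U$ from Lemma \ref{dom} for this bound.

Divide $p$ into blocks of size $k$, and exclude those $p$ for which at most $l$ blocks lie in $\mathcal U$. They form a closed set of codimension at least $\lfloor\kappa/k\rfloor-l$, which is at least $N$ for large $\kappa$. For every other $p$, the subtuple $p_J$ contains a block from $\mathcal U$. So $\Psi_{p_J}$ is dominant, and hence is a submersion at $c_J$ for a general point of $Z'$.

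We have $\cV_{c_J}(-D)\subset\cW_c\subset\cV_{c_J}(D)$. So $\cW_c$ is given by a subspace $S$ of $L_0(D)/L_0(-D)$. This subspace has constant dimension and depends only on the $c_j$ with $j\notin J$. Moreover
$$H^0(\cW_c)=\Psi_{p_J}(c_J)\cap S.$$
Near a general point of $Z'$, the scheme $\bar Z_I$ is therefore the pull-back under a submersion of
$$\{((c_j)_{j\notin I\cup J},U,\Lambda):U\subset S,\ U\subset\Lambda\in G\}.$$
This is an iterated Grassmann bundle. So $\bar Z_I$ is smooth there, of the expected dimension $\kappa-|I|+m(\chi-m)$. As $Z'$ was arbitrary, Step 1 is complete.

\emph{Step 2: the compact faces.} We show that $H_j(\bar T_I,\bar Z_I)=0$ for $j\le\kappa-|I|-O(1)$. The argument follows the proofs of the Lefschetz theorems in \cite{So} and \cite{FL}. Replacing $L$ by $L(-\sum_{j\in I}p_j)$, we may take $I=\emptyset$.

The variety
$$\Omega=\{(c,U,\xi):(c,U)\in\bar T,\ \xi\in\Hom(Q,U),\ \operatorname{tr}(\lambda\xi)=1\}$$
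is an affine bundle over $\bar T\setminus\bar Z$. It maps properly to the affine space $A=\Hom(Q,H^0(L(D_1)))$. By Artin's vanishing theorem, a constructible sheaf on an affine variety has no cohomology above the dimension of its support. The $b$-th direct image of $\Z_\Omega$ is supported where the fibre has dimension at least $b/2$. So the Leray spectral sequence gives $H^i(\Omega)=0$ for $i>\dim\Omega\times_A\Omega$.

Consider the points $(c,U,c',U',\xi)$ of this fibre product where $\xi$ has rank $s$, with $1\le s\le m$, and where $c$ and $c'$ differ in $i$ places. The image of $\xi$ lies in $W'_c\cap W'_{c'}$, which has dimension $w-i$. So these points form a set of dimension at most
$$\kappa+i+s(w-i-s)+s(w-\chi)+2(m-s)(w-m).$$
Since $\dim\bar T=\kappa+m(w-m)$, this is at most $2\dim\bar T-\kappa+O(1)$. Now use the duality $H_j(\bar T,\bar Z)\cong H^{2\dim\bar T-j}(\bar T\setminus\bar Z)$.

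\emph{Step 3: removing the faces.} For $|I|<N_1$, Steps 1 and 2, Lemma \ref{depth} and (d) give
$$\|\bar T_I\|\le2(\kappa-|I|)-N_1+O(1).$$
For $|I|\ge N_1$, Lemma \ref{dimZ} and (c) give $\|\bar T_I\|\le2(\kappa-|I|)+O(1)$.

The extension by zero of $\Z_T$ is resolved by the complex with $\bigoplus_{|I|=i}\Z_{\bar T_I}$ in degree $i$. Hence
$$\|T\|\le\max_I\big(\|\bar T_I\|+|I|\big)\le2\kappa-N_1+O(1).$$
By (d), the inclusion $Z^\reg\to T$ is homologically $(N_1-O(1))$-connected. The same then holds for the frame bundles over these spaces. The frame bundle over $T$ is the complement of a subvariety of codimension $w-m+1$ in a vector bundle over $\C^\kappa$, and $w$ is as large as we like. This proves the proposition.
\end{proof}

\section{Maps of bounded degree}\label{small}

We now prove Theorem \ref{main}. For given $N$, Theorem \ref{linear} leaves only finitely many values of $d$. So it is enough to fix $d\ge0$ and $N$, and to show that $\tau$ is homologically $(N-2)$-connected for large $x$.

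We use auxiliary integers $N\ll N'\ll M\ll x$, each large in terms of the preceding ones. In this section the constants in $O(1)$ may depend on $\Sigma$, $n$, $d$ and $N$, but not on $N'$, $M$ or $x$.

\subsection{Reduction to a Gysin map}
Let $Y$ be the variety $Y(W)$ of Section \ref{large} for $W_\beta=H^0(F^*)$. The expression $\Phi=\partial\circ\sigma|_E-\sigma\circ\nabla$ is a section of the vector bundle on $Y$ with fibre $H^0(E^*\otimes K)^m$. Let $h$ be its rank. Riemann--Roch gives $\dim Y=v+h$. The zero set $X$ of $\Phi$ is the part of $\cH$ over $\fB_M$. We will prove that
\begin{equation}\label{goal}
\dim(X\setminus X^\reg)\le v-N,\qquad \|Y\|\le2v-N+1.
\end{equation}

This suffices. By (d), the map $X^\reg\to Y$ is then homologically $(N-2)$-connected. By Lemmas \ref{depth} and \ref{dimH}, the map $X^\reg\to\cH$ is $(N-1)$-connected. Proposition \ref{gauge} compares $Y$ with the space of continuous maps.

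By (a), we may prove \eqref{goal} over one stratum of $\fB$ at a time. Suppose that the sum $\sum(w(p)-1)$ in \eqref{strata} exceeds a suitable constant depending on $N$. Then the part of $Y$ over the stratum has codimension at least $N$, and by Lemma \ref{dimH} the part of $X$ has dimension at most $v-N$. So (c) applies. We may therefore restrict everything to a stratum on which the points other than cusps have total weight $O(1)$. We keep the names $X$ and $Y$ for the restrictions.

Let $Y^+\supset Y$ be defined in the same way as $Y$, except that $\sigma$ need only be injective at a general point of $\Sigma$. It is a variety, parametrizing subsheaves $E\subset F\subset\cO^m$ together with $\nabla$. The section $\Phi$ extends to $Y^+$, with zero set $X^+$. For distinct points $z=(z_1,\dots,z_k)$, let $Y_z^+\subset Y^+$ be the closed set where $\sigma$ fails to be injective at every $z_i$.

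\begin{lem}\label{points}
For $0\le k\le N$ we have
$$\|Y_z^+\|\le2v-N'+O(1),\qquad \dim(X^+\cap Y_z^+)\le v-2k.$$
Moreover, $X\setminus X^\reg$ has dimension at most $v-N'+O(1)$ over the given stratum.
\end{lem}

\begin{proof}
Call a cusp \emph{free} if it is not one of the $z_i$. After subdividing the stratum, the number $\kappa=x+O(1)$ of free cusps is constant, and $v=2\kappa+O(1)$.

The \emph{background} $b$ of $\beta$ consists of $L$, the positions of the free cusps, and the lattice $F$ away from them. Backgrounds depend on at most $\kappa+O(1)$ parameters. The partial connections with a given background are parametrized by $c\in\C^\kappa$.

Fix $b$ and subspaces $A_i\subset F_{z_i}$. Let $Y_{b,A}\subset Y^+$ be the set of points with background $b$ and $\sigma(A_i)=0$ for all $i$. By Lemma \ref{sol} and \eqref{pl}, the solutions vanishing on the $A_i$ form a sheaf $\cW_c$ as in Section \ref{cusps}, with $\deg D_0=O(1)$ and $|\deg L-\kappa|=O(1)$. Any $m$ independent solutions are injective at a general point, since their Wronskian is non-zero.

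Hence the zero scheme of $\Phi$ on $Y_{b,A}$ is the part of $V/\C^*$ where $\beta\in\fB_M$. The scheme structures agree, because the calculation in Lemma \ref{sol}(2) is valid in families. The expected dimensions agree by the surjectivity statement in the same lemma.

Call $b$ \emph{regular} if the following two conditions hold.
\begin{itemize}
\item The positions of the free cusps lie outside the exceptional set of Proposition \ref{acyclic}, taken for the bound $O(1)$ just obtained and for $N'$.
\item The $c$ for which $\beta\notin\fB_M$ form a set of codimension at least $(m+1)N'$ in $\C^\kappa$.
\end{itemize}
By Propositions \ref{acyclic} and \ref{good}, the other backgrounds form a set of dimension at most $\kappa-N'+O(1)$. Over them, $Y^+$ has dimension at most $v+h-N'+O(1)$. By Lemma \ref{dimZ}, $X^+$ has dimension at most $v-N'+O(1)$ there. By (c), these backgrounds do not affect any of the assertions.

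Let $b$ be regular. The $\C^*$-bundle over $Y_{b,A}$ is obtained from $\C^\kappa$ in three steps. We remove a set of codimension at least $N'$, pass to a vector bundle, and remove the tuples which are dependent or nowhere injective. The last set has codimension at least $N'$ by Proposition \ref{good}(1). So this $\C^*$-bundle is $N'$-connected.

By Proposition \ref{acyclic}, $\Phi$ is transverse on it outside a set of dimension at most $\kappa-N'$. The transverse locus is obtained from $V^\reg$ by removing a set of dimension at most $\kappa-N'+O(1)$, by Lemma \ref{dimZ}. So it has the homology of a point in degrees up to $N'-O(1)$. Passing to the quotients by $\C^*$ and using (d), we get
\begin{equation}\label{fibre}
\|Y_{b,A}\|\le2\kappa-N'+O(1).
\end{equation}

Let $Y'_{b,A}\subset Y_{b,A}$ be the open set where $\ker\sigma(z_i)=A_i$ for all $i$. Stratify its complement by the dimensions of the kernels. Each stratum maps to a product of Grassmannians of dimension $O(1)$, with fibres $Y'_{b,A'}$ for larger $A'$. By descending induction on $\sum\dim A_i$, using (a) and (b), the bound \eqref{fibre} holds for every $Y'_{b,A}$. For the same reason it holds for the union of those with all $A_i\ne0$, which is the fibre of $Y_z^+$ over $b$. Applying (b) to the map to the space of backgrounds gives
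$$\|Y_z^+\|\le4\kappa-N'+O(1)=2v-N'+O(1).$$

Outside a set of dimension at most $v-N'+O(1)$, the section $\Phi$ is transverse on each $Y'_{b,A}$. For $k=0$ this proves the last assertion. In general it shows that
$$\dim(X^+\cap Y_z^+)\le\max\big(\dim Y_z^+-h,\ v-N'+O(1)\big).$$
Finally, $\dim Y_z^+\le v+h-2k$ by Proposition \ref{good}(1).
\end{proof}

\subsection{Resolution of the discriminant}
Let $\Delta=Y^+\setminus Y$, and let $R\to\Delta$ be the resolution of Section \ref{tools}, using at most $N$ points at which $\sigma$ is not injective. Its $k$-th stratum maps to $B_k$, with fibres $Y_z^+$. By Lemma \ref{points}, (a) and (b),
$$\|R\|\le2v-N'+O(1)\le2v-N.$$

We have $\dim Y_z^+\le v+h-2N$ and $\dim(X^+\cap Y_z^+)\le v-2N$ for $N$-tuples $z$. So Lemma \ref{res} applies to $Y^+$ with $s=2v+2h-2N$, and to $X^+$ with $s=2v-2N$. Both comparison maps commute with the Gysin maps. Hence $C(\Delta)$ and $C(R)$ have the same cohomology in degrees above $2v-N$, and $\|\Delta\|\le2v-N$.

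Lemma \ref{points} with $k=0$ gives $\|Y^+\|\le2v-N$. So $\|Y\|\le2v-N+1$ by (a). Together with the last assertion of Lemma \ref{points}, this proves \eqref{goal}, and with it Theorem \ref{main}.\qed

\end{document}
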